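\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\dR}{\mathbb{R}}

\title{A SHORT PROOF OF THE STRUCTURE OF THE\\
FU\v CIK SPECTRUM WITH INDEFINITE WEIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}
\left\{
\begin{array}{l}
Lu = am(t)u^{+}-bn(t)u^{-} \mbox{ in } ]T_1,T_2[,\\
u(T_1)=u(T_2)=0,
\end{array}
\right.
\label{eq:pb}
\end{equation}
where $Lu:=-(pu')'+qu$ and $u^{\pm}:=\max\{\pm u,0\}$. The functions
$p>0$, $q\geq 0$, $m\not\equiv 0$ and $n\not\equiv 0$ are continuous on
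$[T_1,T_2]$, and no sign is imposed on $m$ or $n$. The pairs
$(a,b)\in\dR^2$ for which a solution $u\not\equiv 0$ exists form the
Fu\v cik spectrum $\Sigma$.

\vspace{3mm}

For $Lu=-u''$ and $m=n=1$, the set $\Sigma$ was computed by Dancer and
Fu\v cik (cf.\ \cite{Da}, \cite{Fu}). It consists of two lines and a
sequence of hyperbolic like curves in $\dR^+\times\dR^+$, and it keeps
this shape for positive weights (cf.\ \cite{Ry}).

Alif and Gossez \cite{AG} described $\Sigma$ for arbitrary weights. Their
main result (theorems 3.4, 3.6 and 4.4 there) is the following. Apart from
some trivial horizontal and vertical lines, $\Sigma$ is a union of
hyperbolic like $C^1$ curves, labelled by the number of zeros of $u$ and
the sign of $u'(T_1)$. If $m$ and $n$ both change sign, the number of
curves in each quadrant is odd or infinite. If $m=n$ changes sign $N$
times, $1\leq N\leq+\infty$, this number equals $2N-1$ in each of
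$\dR^+\times\dR^-$ and $\dR^-\times\dR^+$. (Curves with different labels
are counted separately, even when they coincide.)

\vspace{3mm}

We give a simpler proof of this result, under the same hypotheses. It has
two steps. First, the curves are level sets of one $C^1$ function on
$\dR^2$, the Pr\"ufer angle at $T_2$, whose two partial derivatives are
explicit integrals. Second, the $k$-th of these level sets meets
$\dR^+\times\dR^+$ exactly when there are points $t_1<\ldots<t_k$ with
$$
m(t_1)>0,\quad n(t_2)>0,\quad m(t_3)>0,\quad\ldots
$$
Counting the curves then comes down to adding or deleting a first point in
such a sequence.

The proof in \cite{AG} composes $k$ maps, each of which takes a zero of a
linear equation to the next one. One has to extend the data to $\dR$, show
that these partially defined maps have an open domain and are smooth there,
differentiate them in the initial point and in the parameter, find their
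limits at $0$ and $\pm\infty$, and pass to the limit in the compositions.
All these steps are absent here, and so is the discussion of cases in the
counting argument. The only theorems on differential equations that we
quote are existence, uniqueness and differentiable dependence on parameters.

\vspace{3mm}

The tools themselves are known. The angle is due to Pr\"ufer \cite{Pr}. It
has been applied to (\ref{eq:pb}) with positive weights (cf.\ \cite{Ry},
\cite{PS}). For indefinite weights and a single parameter, it is used in
\cite{MYZ}, \cite{LY}, together with the idea that it need only be monotone
at the relevant levels. The closest work is that of Chen, Chu, Yan and Zhang
\cite{CCYZ} on the $p$-laplacian with integrable weights (cf.\ also
\cite{Al3}). They obtain continuous monotone curves and the ``odd or
infinite'' alternative from the Pr\"ufer angle and the theory of
half-eigenvalues of \cite{LY}, and they express the number of curves through
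these half-eigenvalues. We do without that theory and read the number from
the signs of the weights. (Our account of \cite{MYZ}, \cite{LY},
\cite{CCYZ} rests on abstracts and on memory, not on a line by line
comparison.) Lemma \ref{lem:int} below is proved with Picone's identity, and
its formulation is suggested by the optimal partitions of \cite{CTV}.
Finally, according to \cite{Al2}, a necessary and sufficient condition for
having infinitely many curves appears in the thesis \cite{Al1}, which we
have not seen.

\vspace{3mm}

Section 2 contains two lemmas on the angle. The main result is proved in
theorems \ref{theo:curve} and \ref{theo:count} for two weights and in theorem
\ref{theo:one} for one weight. The remaining statements are not needed for
it. They show that the complements obtained in \cite{AG} follow from the same
lemmas. In particular section 5 gives the asymptotes of all the curves, where
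\cite{AG} treats the first ones.

\section{The angle function}

Given $(a,b)\in\dR^2$, let $u$ solve the differential equation in
(\ref{eq:pb}) with $u(T_1)=0$ and $(pu')(T_1)=1$. The system for $(u,pu')$ is
globally Lipschitz, so $u$ exists on $[T_1,T_2]$, is unique, and $(u,pu')$
never vanishes. Write
$$
u=r\sin\theta,\qquad pu'=r\cos\theta,\qquad r>0,\qquad\theta(T_1)=0.
$$
From $r^2\theta'=pu'^2-u(pu')'$ and $rr'=uu'+pu'(pu')'$ we get
\begin{equation}
\theta'=\frac{\cos^2\theta}{p}-q\sin^2\theta
+am\,[(\sin\theta)^+]^2+bn\,[(\sin\theta)^-]^2=:F(t,\theta,a,b),
\label{eq:theta}
\end{equation}
\begin{equation}
\frac{r'}{r}=\cos\theta\Big[\Big(\frac1p+q\Big)\sin\theta
-am(\sin\theta)^++bn(\sin\theta)^-\Big]=-\frac12F_\theta ,
\label{eq:r}
\end{equation}
where the subscripts $\theta,a,b$ denote partial derivatives. The positive
and negative parts enter $F$ only through their squares, so $F$, $F_\theta$,
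$F_a$, $F_b$ are continuous. Hence $\theta$ is a $C^1$ function of $(t,a,b)$,
and $\theta_a$, $\theta_b$ solve the equations obtained by differentiating
(\ref{eq:theta}) (cf.\ ch.~5 of \cite{Ha}).

\begin{defi}
{\rm The {\sl angle function} is the $C^1$ function
$\Theta(a,b):=\theta(T_2)$ on $\dR^2$.}
\end{defi}

We will apply the following fact in each of the variables $t$, $a$, $b$.
\begin{itemize}
\item[(P)] Let $g$ be $C^1$ on an interval, with $g'>0$ wherever $g=c$. If
$g(x)\geq c$, then $g(y)>c$ for all $y>x$.
\end{itemize}
Indeed $g>c$ just to the right of $x$, and at a first return to $c$ one would
have $g'\leq0$.

Since $\theta'=1/p>0$ wherever $\theta$ is a multiple of $\pi$, (P) applies to
$\theta$ at all these levels. Thus $\theta>0$ on $]T_1,T_2]$. If
$\Theta(a,b)\geq k\pi$, there are unique points
$T_1=z_0<z_1<\ldots<z_k\leq T_2$ with $\theta(z_j)=j\pi$. They are consecutive
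zeros of $u$, which has the sign $(-1)^{j-1}$ on $Z_j:=\,]z_{j-1},z_j[$. Put
$$
(c_j,w_j):=(a,m)\mbox{ for $j$ odd},\qquad
(c_j,w_j):=(b,n)\mbox{ for $j$ even}.
$$
On $Z_j$ we have $Lu=c_jw_ju$. Multiplication by $u$ and integration give
\begin{equation}
c_j\int_{Z_j}w_ju^2=\int_{Z_j}(pu'^2+qu^2)>0\qquad(1\leq j\leq k).
\label{eq:energy}
\end{equation}

\begin{lem}\label{lem:der}
If $a,b\geq0$ and $\Theta(a,b)=k\pi$ for an integer $k\geq2$, then
$\Theta_a(a,b)>0$ and $\Theta_b(a,b)>0$.
\end{lem}

{\bf Proof.} We have $\theta_a'=F_\theta\theta_a+F_a$ and $\theta_a(T_1)=0$.
By (\ref{eq:r}), $(r^2\theta_a)'=r^2F_a=m(u^+)^2$. The same computation
applies to $b$, and so
$$
r(T_2)^2\,\Theta_a=\int_{T_1}^{T_2}m(u^+)^2,\qquad
r(T_2)^2\,\Theta_b=\int_{T_1}^{T_2}n(u^-)^2.
$$
These are the sums of the integrals $\int_{Z_j}w_ju^2$ over the odd and the
even $j\leq k$ respectively. Each term is positive by (\ref{eq:energy}).
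Q.E.D.

\vspace{3mm}

For a continuous weight $w$ and an open interval $I\subset\,]T_1,T_2[$, let
$$
\lambda_1(w,I):=\inf\Big\{\int_I(pv'^2+qv^2):\ v\in C^1_c(I),\
\int_Iwv^2=1\Big\},
$$
and write $\lambda_1^w$ when $I=\,]T_1,T_2[$. This number is positive by
Poincar\'e's inequality. It is finite exactly when $w>0$ somewhere in $I$, and
it does not increase when $I$ is enlarged. By density one may allow
$v\in H^1_0(I)$, so (\ref{eq:energy}) yields
\begin{equation}
c_j\geq\lambda_1(w_j,Z_j)\quad\mbox{whenever } c_j\geq0.
\label{eq:nec}
\end{equation}
The next lemma goes in the opposite direction.

\begin{lem}\label{lem:int}
Let $I_1,\ldots,I_k$ be disjoint open subintervals of $]T_1,T_2[$, numbered
from left to right. If $c_j>\lambda_1(w_j,I_j)$ for each $j$, then
$\Theta(a,b)>k\pi$.
\end{lem}

{\bf Proof.} Write $I_j=\,]x_j,y_j[$. In view of (P) and $\theta(x_1)\geq0$,
it is enough to show that $\theta(x_j)\geq(j-1)\pi$ implies
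$\theta(y_j)>j\pi$. If this fails, (P) gives $(j-1)\pi<\theta<j\pi$ on $I_j$.
There $u$ has no zero and $Lu=c_jw_ju$. Multiplying by $v^2/u$, with
$v\in C^1_c(I_j)$, and integrating by parts, we find
$$
c_j\int_{I_j}w_jv^2=\int_{I_j}(pv'^2+qv^2)
-\int_{I_j}p\Big(v'-\frac{u'}{u}v\Big)^2 .
$$
Hence $c_j\leq\lambda_1(w_j,I_j)$, contrary to the hypothesis. Q.E.D.

\begin{rem}\label{rem:first}
{\rm Take $k=1$ and any $b$. By (\ref{eq:nec}), $\Theta<\pi$ for
$0\leq a<\lambda_1^m$. By lemma \ref{lem:int}, $\Theta>\pi$ for
$a>\lambda_1^m$. So, for $a\geq0$, $\Theta=\pi$ if and only if
$a=\lambda_1^m$. The same argument on a subinterval recovers the usual meaning
of $\lambda_1(w,I)$: when finite, it is the first positive Dirichlet
eigenvalue of $Lu=\lambda wu$ on $I$, and it has a positive eigenfunction.}
\end{rem}

\section{The problem with two weights}

We keep the notation of \cite{AG}. The set $C_k^>$ (resp.\ $C_k^<$) consists
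of the pairs $(a,b)$ for which (\ref{eq:pb}) has a solution with exactly $k-1$
interior zeros and $u'(T_1)>0$ (resp.\ $u'(T_1)<0$). By uniqueness for the
initial value problem, $\Sigma$ is the union of these sets over $k\geq1$. Two
further signs indicate a quadrant, as in
$C_k^{>+-}:=C_k^>\cap(\dR^+\times\dR^-)$. As the equation is positively
homogeneous,
$$
C_k^>=\{(a,b)\in\dR^2:\ \Theta(a,b)=k\pi\}.
$$

\begin{rem}\label{rem:sym}
{\rm The substitution $u\to-u$ shows that $(a,b)\in C_k^<$ for the weights
$(m,n)$ if and only if $(b,a)\in C_k^>$ for the weights $(n,m)$. Moreover
(\ref{eq:pb}) is unchanged by $(a,m)\to(-a,-m)$ and by $(b,n)\to(-b,-n)$. It
therefore suffices to describe $C_k^{>++}$ for all weights.}
\end{rem}

By remarks \ref{rem:first} and \ref{rem:sym}, $C_1^>\cup C_1^<$ consists of
the trivial lines $a=\lambda_1^m$, $a=-\lambda_1^{-m}$, $b=\lambda_1^n$,
$b=-\lambda_1^{-n}$, where infinite values are discarded. The other sets are
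governed by the following notion.

\begin{defi}
{\rm A {\sl chain} of length $k$ for $(m,n)$ is a sequence $t_1<\ldots<t_k$ in
$]T_1,T_2[$ with $m(t_j)>0$ for $j$ odd and $n(t_j)>0$ for $j$ even. We denote
by $\ell(m,n)\in\{0,1,\ldots,+\infty\}$ the supremum of the lengths of these
chains.}
\end{defi}

\begin{theo}\label{theo:curve}
Let $k\geq2$. The set $C_k^{>++}$ is nonempty if and only if $k\leq\ell(m,n)$.
It is then the graph of a $C^1$ bijection
$f_k:\,]\nu_k,+\infty[\,\to\,]\mu_k,+\infty[$ with $f_k'<0$, where
$\nu_k\geq\lambda_1^m$ and $\mu_k\geq\lambda_1^n$. The same holds for
$C_k^{<++}$, with $\ell(n,m)$ in place of $\ell(m,n)$.
\end{theo}

{\bf Proof.} Put $C:=C_k^{>++}$ and consider the open set
$$
G:=\{(a,b):\ a>0,\ b>0,\ \Theta(a,b)>k\pi\}.
$$
By (\ref{eq:energy}) with $j=1,2$, we have $\Theta<k\pi$ when $ab=0$. Take a
horizontal or vertical half-line entering the quadrant from its boundary. By
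lemma \ref{lem:der}, (P) applies to $\Theta$ along it. So either it misses
both $C$ and $G$, or it meets $C$ at exactly one point and lies in $G$
precisely beyond that point.

Consequently $C$ and $G$ have the same projections on the two axes, and $C$ is
the graph of a bijection $f_k$ between these projections. Since $G$ is open and
stable under increasing $a$ or $b$, the projections, if nonempty, are
half-lines $]\nu_k,+\infty[$ and $]\mu_k,+\infty[$. The implicit function
theorem shows that $f_k$ is $C^1$, with $f_k'=-\Theta_a/\Theta_b<0$. The bounds
on $\nu_k$ and $\mu_k$ come from (\ref{eq:nec}) with $j=1,2$.

If $C\neq\emptyset$, then (\ref{eq:energy}) provides points $t_j\in Z_j$ with
$w_j(t_j)>0$, that is, a chain of length $k$. Conversely, given such a chain,
choose disjoint open intervals $I_j\ni t_j$. Each $\lambda_1(w_j,I_j)$ is
finite, so lemma \ref{lem:int} gives $(a,b)\in G$ for large $a$ and $b$. Hence
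$C\neq\emptyset$. Remark \ref{rem:sym} gives the statement on $C_k^{<++}$.
Q.E.D.

\vspace{3mm}

In particular $\dR^+\times\dR^+$ contains no curve if $m^+\equiv0$ or
$n^+\equiv0$. Otherwise the count is as follows.

\begin{theo}\label{theo:count}
Assume $m^+\not\equiv0$ and $n^+\not\equiv0$, and let $\ell$ be the larger of
$\ell(m,n)$ and $\ell(n,m)$. If $\ell=+\infty$, all the sets $C_k^{>++}$,
$C_k^{<++}$ are nonempty. If $\ell<+\infty$, then $\ell\geq2$, both sets are
nonempty for $k<\ell$, exactly one is nonempty for $k=\ell$, and both are empty
for $k>\ell$. The number of nonempty sets with $k\geq2$ is thus $2\ell-3$.
\end{theo}

{\bf Proof.} Both $\ell(m,n)$ and $\ell(n,m)$ are at least $1$. Deleting the
first point turns a chain for one of the pairs $(m,n)$, $(n,m)$ into a chain
for the other. So the two numbers are both infinite, or they are finite and
differ by at most $1$.

Suppose that they have the same finite value $k$. Take chains
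$s_1<\ldots<s_k$ for $(m,n)$ and $t_1<\ldots<t_k$ for $(n,m)$. As $m$ is
continuous, we can move $s_1$ slightly so that $s_1\neq t_1$. The smaller of
$s_1,t_1$, followed by the whole of the other chain, is a chain of length
$k+1$, which is impossible.

The two numbers are therefore $\ell$ and $\ell-1$, and theorem
\ref{theo:curve} gives $(\ell-1)+(\ell-2)$ curves, distributed as stated.
Q.E.D.

\vspace{3mm}

Applying this to $(\pm m,\pm n)$, we obtain

\begin{coro}
When $m$ and $n$ both change sign, the number of curves in each of the four
quadrants is odd or infinite.
\end{coro}

The three propositions below recover the further results of section 3 of
\cite{AG}.

\begin{prop}
Let $k\geq2$. Every point of $C_{k+1}^{>++}\cup C_{k+1}^{<++}$ lies strictly
above both $C_k^{>++}$ and $C_k^{<++}$.
\end{prop}

{\bf Proof.} The solution with $u(T_1)=0$, $(pu')(T_1)=-1$ has as angle the
solution $\tilde\theta$ of (\ref{eq:theta}) with $\tilde\theta(T_1)=\pi$. So
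$\tilde\Theta:=\tilde\theta(T_2)-\pi$ plays for $C_k^<$ the role of $\Theta$.
Distinct solutions of (\ref{eq:theta}) do not meet, whence
$\theta<\tilde\theta<\theta+2\pi$ and $|\tilde\Theta-\Theta|<\pi$. If one of
$\Theta,\tilde\Theta$ equals $(k+1)\pi$, both thus exceed $k\pi$. By the
description of $G$ above, this is the assertion. Q.E.D.

\begin{prop}
If $m^+n^+\not\equiv0$, then $\dR^+\times\dR^+$ contains infinitely many
curves. The converse is true when $\{m>0\}$ or $\{n>0\}$ is a finite union of
intervals.
\end{prop}

{\bf Proof.} An interval where $m>0$ and $n>0$ contains chains of every length.
Now let $m^+n^+\equiv0$ and let, say, $\{m>0\}$ be a union of $h$ intervals.
Since $n\leq0$ on each of them, each contains at most one point of odd index of
a chain for $(m,n)$. So $\ell(m,n)\leq2h$. Q.E.D.

\begin{prop}
Let $K^{++},K^{+-},K^{-+},K^{--}\in\{0,1,\ldots,+\infty\}$. There are sign
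changing weights $m,n$ for which each quadrant $\dR^\sigma\times\dR^\tau$
contains exactly $2K^{\sigma\tau}+1$ curves.
\end{prop}

{\bf Proof.} For $m$ take $R$ positive bumps followed by $R$ negative bumps,
with disjoint compact supports in $]T_1,T_2[$ and $R$ large. The weight $n$
will also be a sum of bumps with disjoint supports. Start with one bump of each
sign in the central gap of $m$.

If $K:=K^{++}$ is infinite, add a positive bump of $n$ inside a positive bump
of $m$. If $K$ is finite, add one in $\lfloor K/2\rfloor$ of the gaps between
positive bumps of $m$ and, for $K$ odd, one to the left of the support of $m$.
Treat $K^{+-}$ in the same way with negative bumps of $n$. Treat $K^{-+}$ and
$K^{--}$ by the mirror construction on the right half.

For $K$ finite, the positive bumps of $m$ and those of $n$ form $K+2$
alternating blocks, since the positive bumps of $n$ in the right half join the
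central one. So $\ell=K+2$, which also holds for $K=+\infty$, and
$2\ell-3=2K+1$. The count is identical in the other quadrants. Q.E.D.

\vspace{3mm}

If the negative bumps of one weight, or of both, are left out, the construction
gives prescribed odd or infinite numbers of curves in two adjacent quadrants,
or in one quadrant, and no curve elsewhere.

\section{The problem with one weight}

Let now $n=m$, and assume that $m$ takes both signs. Since
$\ell(m,m)=\ell(-m,-m)=+\infty$, all the curves are present in
$\dR^+\times\dR^+$ and in $\dR^-\times\dR^-$. By theorem \ref{theo:curve} each
of them crosses the diagonal once, necessarily at an eigenvalue of
$Lu=\lambda mu$. For the other two quadrants we recall how changes of sign are
counted in \cite{AG}.

\begin{defi}
{\rm A point $s\in[T_1,T_2]$ is {\sl multiple} if $m$ takes both signs in every
left neighbourhood of $s$, or in every right neighbourhood of $s$. A point
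$s\in\,]T_1,T_2[$ is {\sl simple} if there are $s'\in\,]T_1,s]$ and
$\sigma=\pm1$ such that $m\equiv0$ on $[s',s]$ and, for all small
$\epsilon>0$,
$$
\sigma m\leq0,\ m\not\equiv0\mbox{ on }]s'-\epsilon,s'[,\qquad
\sigma m\geq0,\ m\not\equiv0\mbox{ on }]s,s+\epsilon[.
$$
The {\sl number of changes of sign} $N$ is $+\infty$ if there is a multiple
point, and is the number of simple points otherwise.}
\end{defi}

\begin{theo}\label{theo:one}
Exactly $2N-1$ of the sets $C_k^{>+-}$, $C_k^{<+-}$ with $k\geq2$ are nonempty.
The same holds in $\dR^-\times\dR^+$.
\end{theo}

{\bf Proof.} We apply theorem \ref{theo:count} to $(m,-m)$ and to $(-m,m)$. In
both cases $\ell$ is the supremum of the lengths of increasing sequences along
which $m$ is nonzero and alternates in sign. We must check that $\ell=N+1$.

Near a multiple point there are such sequences of every length, so then
$\ell=N=+\infty$. If no point is multiple, compactness yields a subdivision of
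$[T_1,T_2]$ into intervals $J_1,\ldots,J_h$ on each of which $m\geq0$ or
$m\leq0$. Take $h$ minimal. Then $m\not\equiv0$ on each $J_i$ and the signs
alternate, for otherwise two neighbours could be merged. Hence $\ell=h$.

For $2\leq i\leq h$, the point $s_i:=\inf\{t\in J_i:m(t)\neq0\}$ is simple,
with $s'=\sup\{t\in J_{i-1}:m(t)\neq0\}$. Conversely let $s$ be simple, and let
$J_i$ contain a right neighbourhood of $s$. As $m$ takes the opposite sign just
before $s'$, the left end of $J_i$ lies in $[s',s]$, so that $i\geq2$ and
$s=s_i$. Thus $N=h-1$. Q.E.D.

\section{Asymptotic behaviour of the curves}

We go back to two weights. By theorem \ref{theo:curve}, the asymptotes of
$C_k^{>++}$ are the lines $a=\nu_k$ and $b=\mu_k$. They too can be read from
the chains, and remark \ref{rem:sym} then gives the asymptotes of every other
curve.

\begin{theo}\label{theo:asym}
Let $2\leq k\leq\ell(m,n)$. Then
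$$
\nu_k=\inf\ \max_{j\ {\rm odd}}\lambda_1(m,]t_{j-1},t_{j+1}[),\qquad
\mu_k=\inf\ \max_{j\ {\rm even}}\lambda_1(n,]t_{j-1},t_{j+1}[),
$$
where the infima are over the chains $t_1<\ldots<t_k$ for $(m,n)$, with
$t_0:=T_1$, $t_{k+1}:=T_2$ and $1\leq j\leq k$.
\end{theo}

{\bf Proof.} If $a>\nu_k$, the solution at $(a,f_k(a))$ provides a chain with
$t_j\in Z_j$. Then $Z_j\subset\,]t_{j-1},t_{j+1}[$, and by (\ref{eq:nec}) the
first maximum is at most $a$.

Conversely let $a$ exceed the first maximum for some chain. Test functions have
compact support, so for each odd $j$ there is an open interval $I_j$, with
closure in $]t_{j-1},t_{j+1}[$, such that $a>\lambda_1(m,I_j)$. For even $j$
let $I_j$ be a small interval around $t_j$. Lemma \ref{lem:int} gives
$(a,b)\in G$ for large $b$, whence $a>\nu_k$. Exchanging odd and even indices
gives $\mu_k$. Q.E.D.

\begin{coro}\label{coro:first}
Let $\alpha:=\inf\{t:m(t)>0\}$ and $\beta:=\sup\{t:n(t)>0\}$. If $C_2^{>++}$ is
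nonempty, then $\nu_2=\lambda_1(m,]T_1,\beta[)$ and
$\mu_2=\lambda_1(n,]\alpha,T_2[)$.
\end{coro}

{\bf Proof.} Over the chains $t_1<t_2$, the intervals $]T_1,t_2[$ exhaust
$]T_1,\beta[$ and the intervals $]t_1,T_2[$ exhaust $]\alpha,T_2[$. Since test
functions have compact support, theorem \ref{theo:asym} gives the result.
Q.E.D.

\vspace{3mm}

With remark \ref{rem:sym}, this covers the eight cases of theorem 5.1 of
\cite{AG}. We end with the consequence drawn there.

\begin{coro}
No curve with $k=2$ is asymptotic to a trivial line if and only if $m$ and $n$
both have compact support in $]T_1,T_2[$.
\end{coro}

{\bf Proof.} Let $I=\,]x,y[$ and suppose that
$\lambda_1(m,I)=\lambda_1^m<+\infty$. By remark \ref{rem:first}, for this value
of $a$ one solution of (\ref{eq:theta}) runs from $0$ to $\pi$ on $[x,y]$, and
another does so on $[T_1,T_2]$. They must meet, so they coincide and
$I=\,]T_1,T_2[$. The same holds for $n$. For compactly supported weights,
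corollary \ref{coro:first} therefore gives $\nu_2>\lambda_1^m$ and
$\mu_2>\lambda_1^n$, and remark \ref{rem:sym} covers the other curves.

If one of the supports reaches an end point, we can exchange the weights,
change their signs and reverse time so as to have $\alpha=T_1$ and
$n^+\not\equiv0$. Then $\ell(m,n)\geq2$ and $\mu_2=\lambda_1^n$. Q.E.D.

\end{document}
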